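\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tW}{\widetilde{W}}
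\newcommand{\hF}{\widehat{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title[Moduli of tautological sheaves]{Moduli spaces of tautological sheaves on generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stable sheaves, moduli spaces, generalized Kummer varieties, Brill--Noether loci}

\begin{document}

\begin{abstract}
Let $M$ be a moduli space of semistable sheaves of positive rank on an abelian surface $A$, and let $n\geqslant 2$. We give a necessary and sufficient condition for the tautological construction to identify $M$ with a union of connected components of a moduli space of sheaves on the generalized Kummer variety $K_n(A)$. We also find local equations for the latter space at the stable tautological sheaves. For slope stable sheaves of positive degree and an explicit range of $n$, we determine the whole connected component: it retracts onto $M$, and the fibers are Grassmannians which jump along the Brill--Noether loci.
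\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

A sheaf $E$ on a polarized abelian surface $(A,H)$ induces a tautological sheaf $E^{(n)}$ on Beauville's generalized Kummer variety $K_n(A)$. Building on work of Wandel \cite{wandel} and Stapleton \cite{stapleton}, Reede and Zhang proved that for $n\geqslant2$ this construction takes slope stable bundles other than $\cO_A$ to slope stable bundles. They also proved \cite[Theorem 1.10]{rz} that it identifies the moduli space $M_H(v)$ with a connected component of a moduli space on $K_n(A)$, under two conditions:
\begin{itemize}
\item[$(\dagger)$] all sheaves in $M_H(v)$ are slope stable and locally free;
\item[$(\ddagger)$] all sheaves in $M_H(v)$ have vanishing higher cohomology.
\end{itemize}

Krug, Reede and Zhang later treated the vector $v=(1,0,0)$, for which the component is a blowup of the dual surface \cite{krz1}. They also obtained components from generalized tautological bundles on Hilbert schemes \cite{krz2}. When $H^0(E)$ and $H^1(E)$ are both non-zero, the tautological sheaf has first order deformations which do not come from the surface. Wandel observed this on the Hilbert square of a K3 surface, and showed that the moduli space can be singular \cite[\S4.2]{wandel}. In this paper we determine which of these deformations on $K_n(A)$ can be integrated, and which sheaves they lead to.

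\subsection*{Main results}

We fix $n\geqslant 2$ and a Mukai vector $v$ of rank $r>0$ and degree $d$. Degrees are taken with respect to $H$, and are scaled so that $\deg\NS(A)=\ZZ$. Let $M=M_H(v)$ be the Gieseker moduli space, which we assume to be non-empty. As in \cite{rz}, we polarize $K_n(A)$ by an ample class close to the nef class $H_K$ induced by $H$. More precisely, we use $D=H_K-t\delta$, where $2\delta$ is the class of the exceptional divisor and $t>0$ is rational and sufficiently small. Let $\cM_k$ be the moduli space of Gieseker $D$-semistable sheaves with Chern character $\ch(E^{(n)})-k$. Consider the following condition, which is automatic for $d\neq0$:
\begin{itemize}
\item[$(\ast)$] no semistable sheaf of class $v$ has a Jordan--H\"older factor, for slope stability, with double dual $\cO_A$.
\end{itemize}
Under this condition the semistable sheaves of class $v$ have cohomology only in degrees $j$ and $j+1$, where $j=0$ if $d\geqslant0$ and $j=1$ if $d<0$.

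\begin{theorem-non}
With the above notations, the following statements hold.
\begin{enumerate}
\item (Theorem \ref{thm:criterion}) The rule $E\mapsto E^{(n)}$ defines a morphism $f\colon M\to\cM_0$ if and only if $(\ast)$ holds, and then $f$ is a closed immersion. It is an isomorphism onto a union of connected components if and only if every semistable sheaf of class $v$ has at most one non-zero cohomology group.
\item (Theorem \ref{thm:local}) Assume $(\ast)$, and let $E$ be Gieseker stable of class $v$. Let $\psi$ be the differential of the minimal complex which computes the cohomology of the universal deformation of $E$. Then
$$\widehat{\cO}_{\cM_0,[E^{(n)}]}\cong\widehat{\cO}_{M,[E]}[[\phi]]/(\phi\psi,\psi\phi),$$
where $\phi$ is an $h^j(E)\times h^{j+1}(E)$ matrix of variables.
\item (Theorem \ref{thm:global}) Assume that $d>0$ and that all sheaves in $M$ are slope stable. Let $h$ be the maximum of $h^1$ on $M$. Suppose that $n\geqslant dh$, or that $d=1$ and $n\geqslant4$. Then the connected component of $\cM_0$ containing $f(M)$ retracts onto $M$, and the fiber over $[E]$ is the Grassmannian
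$$\Gr\big(h^1(E),\,h^0(E)+h^1(E)\big).$$
\end{enumerate}
\end{theorem-non}

Part (1) removes $(\dagger)$ and replaces $(\ddagger)$ by the exact condition. It allows non-primitive $v$ and non-generic $H$. Condition $(\ddagger)$ cannot simply be dropped: if $\NS(A)=\ZZ H$ and $v=(r,H,\chi)$, then $f(M)$ is a connected component precisely when $H^2<2(r+1)\chi$ (Corollary \ref{cor:rankone}).

In part (3) we also determine the sheaves in the component and its scheme structure, and we treat the spaces $\cM_k$ at the same time. This yields smooth uniruled components of every dimension at least $3$.

The description in (3) does not extend to all $n$. For all $d\geqslant2$ and $h\geqslant1$, the bound $n\geqslant dh$ in the underlying stability result is optimal (Example \ref{ex:sharp}). Outside the hypotheses of (3), we do not determine the whole component when it is larger than $f(M)$.

\subsection*{Sketch of proof}

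Let $\Theta$ be the integral functor defined by the universal ideal sheaf. Then $E^{(n)}$ is the cone of a morphism $\Theta(E)\to R\Gamma(E)\otimes\cO$. The proof has three steps.

\textsc{Step 1.} We deform $R\Gamma(E)\otimes\cO$ by adding a term $\phi\otimes\eta$ to its differential, where $\eta$ generates $H^2(K_n(A),\cO)$. This produces a family of complexes $F_U$, parametrized by a scheme which is proper over a chart of $M$.

\textsc{Step 2.} We recover $E$ from $F_U$ by means of the left adjoint of $\Theta$, using Meachan's computations \cite{meac}. It follows that our family contains all deformations of its members (Proposition \ref{prop:artin}). Left inverses of the tautological functor on Hilbert schemes were studied by Krug and Rennemo \cite{kr}.

\textsc{Step 3.} In positive degree, $F_U$ is the quotient of the universal extension of $E^{(n)}$ by a space of sections. This operation is borrowed from the Brill--Noether theory of K3 surfaces developed by Markman \cite{markman} and Yoshioka \cite{yosh1}. To prove stability we pass to ordered tuples of points, as in \cite{stapleton,rz}. We show that subsheaves of $E^{(n)}$ of positive degree satisfy the stability inequality with a margin that grows with $n$ (Lemma \ref{lem:gap}).

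\subsection*{Structure of text}

Section 1 contains the first two steps and proves parts (1) and (2). Section 2 proves part (3) and gives examples. We work over $\CC$. Unless slopes are mentioned, stability means Gieseker stability.

\section{Tautological Sheaves}

\subsection{Notations}

We write $K=K_n(A)$, $N=n+1$ and $K_R=K\times\Spec R$. Let $\cZ\subset A\times K$ be the universal subscheme, with projections $p$ to $A$ and $q$ to $K$, so that $E^{(n)}=q_*p^*E$. The map $q$ is finite and flat, and $p$ is flat by \cite[Lemma 3.1]{rz1}. Hence $E\mapsto E^{(n)}$ is exact and faithful, and it preserves flat families. If $E$ is torsion free then so is $E^{(n)}$, and its double dual is the bundle $(E^{\vee\vee})^{(n)}$.

Let $\Delta\subset K$ be the irreducible divisor of non-reduced subschemes, and let $K_\circ=K\setminus\Delta$. Let $P\subset A^{N}$ be the kernel of the sum map, with projections $q_0,\dots,q_n$ to $A$. The tuples of distinct points form an open set $P_\circ\subset P$ with complement of codimension $2$, and there is an \'etale cover $\sigma\colon P_\circ\to K_\circ$. By \cite{beau} each class in $\NS(K)$ is uniquely of the form $B_K+m\delta$ with $B\in\NS(A)$ and $m\in\ZZ$. We put $\deg(B_K+m\delta)=\deg B$. We have
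$$\sigma^*B_K=\sum q_i^*B,\qquad \sigma^*E^{(n)}=\bigoplus q_i^*E,\qquad c_1(E^{(n)})=c_1(E)_K-\rk(E)\delta .$$
Let $G$ be a sheaf with $c_1(G)=B_K+m\delta$. By the Fujiki relation, for small $t\geqslant0$ its slope with respect to $H_K-t\delta$ is, up to a positive factor independent of $G$,
\begin{equation}\label{eq:slope}
\mu_t(G)=(B\cdot H+2Ntm)/\rk G.
\end{equation}

Let $\Theta\colon \mathrm{D^b}(A)\to \mathrm{D^b}(K)$ be the functor with kernel $\mathcal{I}_{\cZ}$, and let $\Theta^L$ be its left adjoint. We use the same symbols for these functors over a base scheme. There is a triangle
$$\Theta(E)\xrightarrow{\ \alpha\ }R\Gamma(E)\otimes\cO_K\longrightarrow E^{(n)}\longrightarrow\Theta(E)[1].$$
The following facts are contained in the computations (1)--(7) of \cite[\S4]{meac}. They are stated there for the right adjoint $\Theta^L[2-2n]$.

\begin{theorem}[Meachan]\label{thm:meachan}
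Let $E$ and $E'$ be coherent sheaves on $A$.
\begin{enumerate}
\item $H^*(E^{(n)})\cong H^*(E)\otimes H^*(\PP^{n-1},\CC)$.
\item $\Hom(E^{(n)},E'^{(n)})\cong\Hom(E,E')\oplus\big(\Hom(E,\cO_A)\otimes H^0(E')\big)$.
\item $\Theta^L\Theta\cong\bigoplus_{i=0}^{n-1}[2i]$ and $\Theta^L(\cO_K)\cong\cO_A[2n]$.
\item The restriction $H^i(\cO_K)\otimes\cO_A\to R^ip_*\cO_{\cZ}$ is an isomorphism for $i<2n$, and its target vanishes for $i\geqslant2n$.
\end{enumerate}
\end{theorem}

By (4), the derived direct image of $\mathcal{I}_\cZ$ on $A$ maps isomorphically to $H^{2n}(\cO_K)\otimes\cO_A[-2n]$. So by Serre duality on $K$, for a flat family $\cE$ over an affine base, $\alpha$ induces an isomorphism
\begin{equation}\label{eq:dual}
R\Gamma(\cE)^\vee\xrightarrow{\ \cong\ }R\Hom(\Theta(\cE),\cO).
\end{equation}

\subsection{The family of semistable sheaves}

We begin with a version of the perturbation argument of \cite{stapleton,rz}.

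\begin{lemma}\label{lem:perturb}
The members of a bounded family of $\mu_0$-stable torsion free sheaves on $K$ are simultaneously $\mu_t$-stable for all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
Let $G$ be a non-zero subsheaf of smaller rank in a member $F$. The function $\mu_t(G)-\mu_t(F)$ is affine in $t$, and is at most $-1/(\rk F)^2$ at $t=0$. At a fixed $t_0$ with $H_K-t_0\delta$ ample, it has an upper bound independent of $F$ and $G$, by boundedness.
\end{proof}

\begin{lemma}\label{lem:c1}
If $L$ is a line bundle on $K$ of class $aH_K+b\delta$, then $c_1(Rp_*q^*L)$ is proportional to $H$.
\end{lemma}

\begin{proof}
For $x\in H^2(A,\CC)$, let $\gamma(x)\in H^2(A,\CC)$ be the degree two part of the direct image of $\ch(\cO_\cZ)\,\mathrm{td}_K\exp(ax_K+b\delta)$. By Riemann--Roch, the class in question is $\gamma(H)$. The polynomial map $\gamma$ is locally constant in families of complex tori, so it commutes with the monodromy group $\mathrm{SL}(H^1(A,\ZZ))$. The image of this group is Zariski dense in $\mathrm{SO}(H^2(A,\CC))$. Thus $\gamma(H)$ is fixed by $\mathrm{SO}(H^\perp)$, and so lies in $\CC H$.
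\end{proof}

\begin{proposition}\label{prop:gieseker}
Assume $(\ast)$, and let $t>0$ be sufficiently small. For every semistable $E$ of class $v$ the sheaf $E^{(n)}$ is semistable, and the stable factors of $E$ are taken to stable sheaves. If $(\ast)$ fails, then some $E^{(n)}$ is not semistable.
\end{proposition}

\begin{proof}
Assume $(\ast)$. The double duals of the slope stable factors of all such $E$ form a bounded family, by \cite[Lemma 1.7.9]{HL}. Their tautological bundles are $\mu_0$-stable by \cite[Proposition 1.8]{rz}, hence $\mu_t$-stable by Lemma \ref{lem:perturb}. They all have the same slope, so $E^{(n)}$ is $\mu_t$-semistable.

We claim that a saturated subsheaf $0\neq G\subset E^{(n)}$ of the same slope equals $E'^{(n)}$ for a saturated subsheaf $E'\subset E$ of the same slope. Indeed, $G$ contains a $\mu_t$-stable subsheaf of this slope. Its double dual is $E_1^{(n)}$, where $E_1$ is the double dual of a factor of $E$. Since $\Hom(E_1,\cO_A)\otimes H^0(E^{\vee\vee})=0$, Theorem \ref{thm:meachan}(2) shows that the map $E_1^{(n)}\to(E^{\vee\vee})^{(n)}$ is induced by a map $E_1\to E^{\vee\vee}$. Let $E_2\subset E$ be the saturated subsheaf which generically agrees with its image. Then $E_2^{(n)}\subset G$. The claim follows by induction on the rank, applied to the slope semistable sheaf $E/E_2$.

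It remains to compare Hilbert polynomials for such subsheaves. By the projection formula, Riemann--Roch on $A$ and Lemma \ref{lem:c1},
$$\frac{\chi(E'^{(n)}(mD))}{\rk E'}-\frac{\chi(E^{(n)}(mD))}{\rk E}=\left(\frac{\chi(E')}{\rk E'}-\frac{\chi(E)}{\rk E}\right)\rk Rp_*q^*\cO(mD).$$
The last factor is positive for large divisible $m$. Hence $E^{(n)}$ is semistable. The same argument, applied to a stable factor of $E$, gives strict inequalities.

If $(\ast)$ fails, then $d=0$, and there are subsheaves $E_1\subset E_2\subset E$ of degree zero with $0\neq E_2/E_1\subset\cO_A$. The preimage of $\cO_K\subset\cO_A^{(n)}$ in $E_2^{(n)}$ is an extension of a rank one sheaf with $c_1=0$ by $E_1^{(n)}$. By \eqref{eq:slope}, its slope exceeds $\mu_t(E^{(n)})=-2t$.
\end{proof}

\subsection{Mixed complexes}

Fix $j\in\{0,1\}$, and let $R$ be a $\CC$-algebra of finite type. A \emph{mixed complex} over $R$ will mean a pair $W=(W^0,W^1)$ of finitely generated projective modules, with $W^i$ placed in degree $j+i$, together with maps
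$$\psi\colon W^0\to W^1,\qquad\phi\colon W^1\to W^0,\qquad\phi\psi=0,\quad\psi\phi=0.$$
This is a special case of the notion in \cite{kassel}. Morphisms are graded maps commuting with $\psi$ and $\phi$. If $\eta$ is a variable of degree $2$, then giving $\psi$ and $\phi$ is the same as giving an $R[\eta]$-linear differential $\nabla=\psi+\phi\eta$ on $W[\eta]$. A morphism is null-homotopic if it has the form $\psi\kappa+\kappa\psi$ with $\kappa$ of degree $-1$.

Let $(\cJ,\partial)$ be the ordered \v{C}ech resolution of $\cO_K$ for a finite affine cover. It is a bounded complex of flat quasi-coherent sheaves, and a sheaf of dg algebras under the cup product. Choose a cocycle in $J=\Gamma(\cJ)$ which generates $H^2(\cO_K)$, and denote it also by $\eta$. We set
$$\tW=W\otimes_\CC\cJ,\qquad\text{with differential }\ \psi\otimes1+1\otimes\partial+\phi\otimes\eta .$$
Here $\eta$ acts by left multiplication, and we use the Koszul sign rule. This is a right dg $\cJ$-module on $K_R$. On an open set where $\eta=\partial b$, the operator $1-\phi\otimes b$ identifies $\tW$ with $(W,\psi)\otimes\cJ$. In particular $\tW$ is a perfect complex.

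\begin{lemma}\label{lem:mixed}
\begin{enumerate}
\item Morphisms $\tW\to\tW'$ in the derived category of $K_R$ correspond bijectively to homotopy classes of morphisms $W\to W'$.
\item Let $R$ be local Artinian and let $\cP$ be a perfect complex on $K_R$. Let $W_0$ be a mixed complex over $\CC$, with an isomorphism from $\tW_0$ to the closed fiber of $\cP$. Then $W_0$ lifts to a mixed complex $W$ over $R$, in such a way that the isomorphism lifts to $\tW\cong\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\cP$ by a bounded complex of vector bundles, and let $\cY$ be $\tW'$ or $\cP\otimes\cJ$. By the local description of $\tW$, the complex of sheaves of $R\otimes\cJ$-linear maps $\tW\to\cY$ represents $R\mathcal{H}om(\tW,\cY)$. Its terms have no higher cohomology. Hence $R\Hom(\tW,\cY)$ is computed by $\Hom^\bullet_{R[\eta]}(W[\eta],\Gamma(\cY))$.

Consider the natural map
\begin{equation}\label{eq:compare}
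\Hom^\bullet_{R[\eta]}(W[\eta],W'[\eta])\longrightarrow\Hom^\bullet_{R[\eta]}(W[\eta],\Gamma(\tW')).
\end{equation}
Its cone is $\Hom_R(W,W')\otimes_\CC C$ with a twisted differential, where $C$ is the cone of $\CC[\eta]\to J$. As $H^*(J)=\CC[\eta]/(\eta^{n+1})$, the cohomology of $C$ lies in degrees $\geqslant2n+1$. Left and right composition with $\psi$ and $\phi$ give four operators on $\Hom_R(W,W')$, and any product of three of them vanishes. So this module has a finite graded filtration on whose quotients the twisting disappears. Since it lives in degrees $\geqslant-1$, the cone of \eqref{eq:compare} has cohomology only in degrees $\geqslant2n\geqslant4$. Thus \eqref{eq:compare} is bijective on $H^i$ for $i\leqslant2$. The case $i=0$ is (1).

For (2), represent the given isomorphism by a $\CC[\eta]$-linear chain map $w_0$. We lift $(\nabla_0,w_0)$ to a differential $\nabla$ and a chain map $w\colon W[\eta]\to\Gamma(\cP\otimes\cJ)$, by induction on the length of $R$. Note that the target of $w$ is flat over $R$. Suppose that a lift exists modulo an ideal $I\cong\CC$, and extend it arbitrarily to $R[\eta]$-linear graded maps $\nabla$ and $w$. Write $\partial$ for the differential of the target. The errors $e_1=\nabla^2$ and $e_2=\partial w-w\nabla$ have coefficients in $I$, and
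$$[\nabla_0,e_1]=0,\qquad \partial e_2+e_2\nabla_0=-w_0e_1 .$$
By the previous paragraph, composition with $w_0$ is bijective on $H^1$ and $H^2$. Hence $e_1=[\nabla_0,x]$ for some $x$, and replacing $\nabla$ by $\nabla-x$ makes $e_1$ vanish. Now $e_2$ is a cocycle, so $e_2=w_0x'+\partial y-y\nabla_0$ with $x'$ a cocycle. Replacing $(\nabla,w)$ by $(\nabla+x',w-y)$ makes both errors vanish. The resulting map $\tW\to\cP\otimes\cJ$ is a quasi-isomorphism, because it is one on the closed fiber.
\end{proof}

\subsection{Construction of a family of deformations}\label{sec:family}

Let $S$ be an affine scheme of finite type. Let $\cE$ be a flat family of sheaves on $A$ over $S$, whose members have cohomology only in degrees $j$ and $j+1$. We represent $R\Gamma(\cE)$ by a complex $V=[V^0\xrightarrow{\psi}V^1]$ of finitely generated projective modules in these degrees. We represent $\Theta(\cE)$ by a bounded complex of vector bundles $\cL$, and $\alpha$ by a chain map $a_0\colon\cL\to V\otimes\cJ$.

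By \eqref{eq:dual}, the class of $\eta a_0$ lies in $H^2(\Hom^\bullet(V,V))=0$. So we can fix $a_1\in\Hom^1(\cL,V\otimes\cJ)$ with coboundary $\eta a_0$. Given $\Spec R\to S$, a mixed complex $W$ over $R$ and $x\in\Hom^m(V_R,W)$, put
$$u_x=xa_0+(-1)^m\phi xa_1\in\Hom^m(\cL_R,\tW).$$

\begin{lemma}\label{lem:u}
The rule $x\mapsto u_x$ is a bijection from the homotopy classes of chain maps $V_R\to(W,\psi)$ to $\Hom(\Theta(\cE_R),\tW)$. It is compatible with morphisms of mixed complexes and with base change.
\end{lemma}

\begin{proof}
Let $x'$ be the coboundary of $x$. The map $\phi$ squares to zero and anticommutes with the untwisted differential. So the coboundary of $u_x$ is
$$x'a_0+\phi\eta xa_0+(-1)^{m+1}\phi x'a_1-\phi x\eta a_0=u_{x'}.$$
Thus $u$ is a chain map $W\otimes V^\vee\to W\otimes\Gamma(\cL^\vee\otimes\cJ)$, with tensor products over $\Gamma(\cO_S)$. Both sides make sense without assuming $W$ projective, and are exact in $W$ by flatness. Now $W$ is an extension of $W/\im\phi$ by $\im\phi$, and $\phi$ vanishes on both. When $\phi=0$, the map $u$ is the tensor product of $W$ with the quasi-isomorphism \eqref{eq:dual} of bounded flat complexes. Hence $u$ is a quasi-isomorphism. The compatibilities are clear from the formula.
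\end{proof}

Define an endomorphism of $V^0\oplus V^1$ by $\nu(x,y)=(0,\psi x)$. For $k\in\ZZ$, consider the closed subscheme
\begin{equation}\label{eq:X}
X_k=\{U\mid \im\nu\subset U\subset\ker\nu\}\subset\Gr_S(\rk V^1+k,\,V^0\oplus V^1).
\end{equation}
It is defined by the vanishing of $\nu$ on $U$ and modulo $U$. A point $U$ determines a mixed complex $W_U$ and a chain map $\iota_U\colon V\to W_U$ by
\begin{gather*}
W_U^0=(V^0\oplus V^1)/U,\qquad W_U^1=V^1,\\
\psi[x,y]=\psi x,\qquad\phi y=[0,y],\qquad\iota_U^0x=[x,0],\qquad\iota_U^1=\id .
\end{gather*}
Conversely, let $W$ be a mixed complex and let $\iota\colon V\to W$ be a chain map such that
\begin{equation}\label{eq:open}
\iota^1\text{ is bijective}\quad\text{and}\quad(\iota^0,\phi\iota^1)\colon V^0\oplus V^1\to W^0\text{ is surjective}.
\end{equation}
Let $U$ be the kernel of this surjection. The relations $\psi\phi=0$ and $\phi\psi=0$ give $U\subset\ker\nu$ and $\im\nu\subset U$ respectively, and $(W,\iota)\cong(W_U,\iota_U)$.

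Let $F_U$ be the mapping cone of $u_{\iota_U}$, so that we have a triangle
\begin{equation}\label{eq:F}
\Theta(\cE)\longrightarrow\tW_U\longrightarrow F_U\longrightarrow\Theta(\cE)[1].
\end{equation}
The explicit formulas define the $F_U$ as a perfect complex on $K\times X_k$. Its fibers have Chern character $\ch(E^{(n)})-(-1)^jk$. For $k=0$, the section $U=V^1$ gives $F_U\cong\cE^{(n)}$.

For a perfect complex $\cF$ on $K\times T$, with $T$ of finite type, put $\Lambda(\cF)=\cH^{-1}(\Theta^L\cF)$. We call $\cF$ \emph{good} if $\cH^i(\Theta^L\cF)=0$ for $i\geqslant0$ and $\Lambda(\cF)$ is flat over $T$. In that case adjunction gives a natural morphism $\epsilon\colon\cF\to\Theta\Lambda(\cF)[1]$, and both $\Lambda$ and $\epsilon$ commute with base change.

\begin{lemma}\label{lem:recover}
If the fiber of $\cF$ at a closed point $o\in T$ is one of the complexes $F_U$, then $\cF$ is good near $o$. For the family \eqref{eq:F} there is an isomorphism $\Lambda(F_U)\cong\cE$ which identifies $\epsilon$ with the last arrow.
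\end{lemma}

\begin{proof}
Put $\cB=\Theta^L\cF[-1]$. At $o$ we have a triangle
$$\cB_o\longrightarrow\Theta^L\Theta(E)\longrightarrow\Theta^L\tW_U,$$
where $E$ is a member of $\cE$. By Theorem \ref{thm:meachan}(3), the middle term is $\bigoplus_{i=0}^{n-1}E[2i]$. The counit induces on $\cH^0$ a natural endomorphism of the identity functor of $\mathrm{Coh}(A)$. This is a scalar, and it is non-zero because $\Theta\neq0$.

The third term is an iterated extension of copies of $\cO_A[2n-j]$ and $\cO_A[2n-j-1]$. It therefore lies in degrees $\leqslant-2$. Its $\cH^{-2}$ vanishes if $j=0$. If $j=1$, its $\cH^{-2}$ is an iterated extension of quotients of $\cO_A$, while $H^0(E)=0$. In both cases the long exact sequence gives
$$\cH^{>0}(\cB_o)=0,\qquad\cH^0(\cB_o)\cong E,\qquad\Hom(\cH^{-1}(\cB_o),E)=0.$$
In particular $\cH^{>0}(\cB)=0$ near $o$.

Let $0\to\CC\to L\to L'\to0$ be a sequence of $\cO_{T,o}$-modules of finite length. It induces an exact sequence
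$$\cH^{-1}(\cB_o)\to\cH^{-1}(\cB\otimes^{\mathbf L}L)\to\cH^{-1}(\cB\otimes^{\mathbf L}L')\to E\to\cH^0(\cB)\otimes L .$$
Suppose that the third term has no non-zero map to $E$. Then the last arrow is injective, and the second term has no non-zero map to $E$ either. By induction on the length, the last arrow is always injective. Hence $\cH^0(\cB)$ is flat over every infinitesimal neighborhood of $o$. It is flat near $o$ by the local criterion of flatness.

Finally, the last arrow of \eqref{eq:F} corresponds by adjunction to a map $\Lambda(F_U)\to\cE$. We have seen that this map of flat families is an isomorphism on each fiber.
\end{proof}

\begin{proposition}\label{prop:artin}
Let $R$ be local Artinian, and fix a morphism $\Spec R\to S$. Let $E$ be the closed fiber of $\cE_R$. Points of $X_k$ are taken over this morphism.
\begin{enumerate}
\item If $E$ is simple and $U,U'\in X_k(R)$ satisfy $F_U\cong F_{U'}$, then $U=U'$.
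\item Let $U_0\in X_k(\CC)$, and let $\cF$ be a deformation of $F_{U_0}$ over $R$. Suppose that $\Lambda(\cF)\cong\cE_R$ as deformations of $E$. Then $\cF\cong F_U$ for some $U\in X_k(R)$ lifting $U_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Through $\Lambda$, an isomorphism $F_U\cong F_{U'}$ induces an automorphism of $\cE_R$. This is a unit of $R$, which we may assume to be $1$. By the naturality of $\epsilon$, the isomorphism extends to a morphism of the triangles \eqref{eq:F} which is the identity on $\Theta(\cE_R)$. Lemmas \ref{lem:mixed}(1) and \ref{lem:u} give a morphism $\theta\colon W_U\to W_{U'}$ with $\theta\iota_U$ homotopic to $\iota_{U'}$. The homotopy is a map defined on $V^1=W_U^1$, so we can use it to modify $\theta$ and obtain $\theta\iota_U=\iota_{U'}$. As $\theta$ commutes with $\phi$, it is then compatible with the two surjections from $V^0\oplus V^1$. So $U\subset U'$, and these subbundles have the same rank.

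(2) Complete $\epsilon$ to a triangle $\Theta(\cE_R)\to\cP\to\cF\to\Theta(\cE_R)[1]$. By Lemma \ref{lem:recover}, its closed fiber is isomorphic to \eqref{eq:F} for $U_0$. By Lemma \ref{lem:mixed}(2), we have $\cP\cong\tW$ for a lift $W$ of $W_{U_0}$. By Lemma \ref{lem:u}, the first arrow is $u_\iota$ for a chain map $\iota$ whose reduction is homotopic to $\iota_{U_0}$. After lifting the homotopy, we may assume that $\iota$ reduces to $\iota_{U_0}$. Then \eqref{eq:open} holds by Nakayama's lemma, so $(W,\iota)\cong(W_U,\iota_U)$ for some $U$ lifting $U_0$.
\end{proof}

\subsection{A component of the moduli space}

Assume $(\ast)$, choose $j$ as in the introduction, and let $k=0$ if $j=1$. Write $\cM_k$ as a good quotient $c\colon Q\to\cM_k$ of an open subscheme of a Quot scheme \cite[\S4.3]{HL}. Let $Q'\subset Q$ be the largest open set over which the universal sheaf $\cF$ is good and $\Lambda(\cF)$ is a family of semistable sheaves of class $v$. This set is invariant, so $\cN_k=\cM_k\setminus c(Q\setminus Q')$ is open. It consists of the points whose closed orbit lies in $Q'$. The family $\Lambda(\cF)$ induces a morphism
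$$\pi\colon\cN_k\longrightarrow M.$$

A \emph{chart} will mean an affine scheme $S$, \'etale over the stable locus of $M$, with a universal family $\cE$ and the choices of Section \ref{sec:family}. Let $X_k^s\subset X_k$ be the open set where $F_U$ is a stable sheaf. By Lemma \ref{lem:recover} we have a classifying morphism $X_k^s\to S\times_M\cN_k$.

\begin{proposition}\label{prop:chart}
The morphism $X_k^s\to S\times_M\cN_k$ is an open immersion.
\end{proposition}

\begin{proof}
At a stable sheaf, the completed local ring of the moduli space pro-represents the deformation functor \cite[Theorem 4.5.1]{HL}. So Proposition \ref{prop:artin} shows that the morphism is injective on closed points and induces isomorphisms of completed local rings.
\end{proof}

\begin{theorem}\label{thm:local}
Assume $(\ast)$, and let $E$ be stable of class $v$. Let $\psi$ be the differential of the minimal complex over $\widehat{\cO}_{M,[E]}$ computing the cohomology of the universal deformation. Then, for an $h^j(E)\times h^{j+1}(E)$ matrix of variables $\phi$, we have
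$$\widehat{\cO}_{\cM_0,[E^{(n)}]}\cong\widehat{\cO}_{M,[E]}[[\phi]]/(\phi\psi,\psi\phi).$$
\end{theorem}

\begin{proof}
Choose a chart on which $V$ is free and minimal at $E$. The point $U=V^1$ over $E$ lies in $X_0^s$ by Proposition \ref{prop:gieseker}. It has a neighborhood in the Grassmannian consisting of the graphs of maps $\phi\colon V^1\to V^0$. For a graph, the conditions in \eqref{eq:X} read $\phi\psi=0$ and $\psi\phi=0$. Now apply Proposition \ref{prop:chart}.
\end{proof}

\begin{remark}
Suppose that $E$ has two non-zero cohomology groups. If its general deformation has at most one, then $\psi$ has generically maximal rank, and $\cM_0$ is reducible at $[E^{(n)}]$. Otherwise the tautological sheaves near $E^{(n)}$ do not even fill an irreducible component. The second case occurs on certain surfaces of higher Picard rank, by \cite{cny}.
\end{remark}

\begin{theorem}\label{thm:criterion}
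The rule $E\mapsto E^{(n)}$ defines a morphism $f\colon M\to\cM_0$ if and only if $(\ast)$ holds, and then $f$ is a closed immersion. It is also an open immersion if and only if every semistable sheaf of class $v$ has at most one non-zero cohomology group.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:gieseker}. By the same proposition, the closed orbits over $f(M)$ represent tautological sheaves. Lemma \ref{lem:recover} gives $f(M)\subset\cN_0$ and $\pi f=\id$. As $M$ is proper, $f$ is a closed immersion.

Assume the cohomological condition, and let $o\in c^{-1}(\cN_0)$ represent $E^{(n)}$. We apply Section \ref{sec:family} to $\cE=\Lambda(\cF)$ on a small affine neighborhood $S$ of $o$. We can choose $V$ with at most one non-zero term, and then $X_0=S$. By Proposition \ref{prop:artin}(2), $\cF$ and $\cE^{(n)}$ are isomorphic over every infinitesimal neighborhood of $o$. So the morphisms $c$ and $f\pi c$ agree near $o$. The largest open set on which they agree is invariant and contains the closed orbits over $f(M)$. Hence it contains the preimage of an open neighborhood of $f(M)$. On this neighborhood $f\pi=\id$, so $f$ is an open immersion.

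Conversely, suppose that a semistable $E$ of class $v$ has two non-zero cohomology groups. Its stable factors $E_1,\dots,E_m$ have cohomology in degrees $j$ and $j+1$, and their Euler characteristics have the same sign. So one of them, say $E_1$, also has two non-zero groups. We apply Section \ref{sec:family} to $E_1$ over a point. Then $X_0$ is a Grassmannian of positive dimension, and $F_U$ is a stable sheaf for $U$ near $V^1$. If $F_U\cong E'^{(n)}$ for a stable factor $E'$ of a sheaf in $M$, then $E'\cong E_1$ by Lemma \ref{lem:recover}, and $U=V^1$ by Proposition \ref{prop:artin}(1). Thus, for $U\neq V^1$ near $V^1$, the polystable sheaves $F_U\oplus\bigoplus_{i>1}E_i^{(n)}$ lie outside $f(M)$. They specialize to $f([E])$, so $f(M)$ is not open.
\end{proof}

\begin{corollary}\label{cor:rankone}
Let $\NS(A)=\ZZ H$, and let $v=(r,H,\chi)$ with $r>0$ and $H^2\geqslant2r\chi$. Then $f$ identifies $M$ with a connected component of $\cM_0$ if and only if $H^2<2(r+1)\chi$.
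\end{corollary}

\begin{proof}
Write $M_r=M_H(r,H,\chi)$. This space is non-empty exactly when $H^2\geqslant2r\chi$, and it is then connected; see \cite{yosh}. A torsion free sheaf of degree one is stable if and only if its proper saturated subsheaves have degree $\leqslant0$. As in \cite{yosh1}, it follows that the cokernel of a non-zero section of a member of $M_{r+1}$ lies in $M_r$. It also follows that a non-split extension of a member of $M_r$ by $\cO_A$ lies in $M_{r+1}$. Recall that $\Ext^1(E,\cO_A)=H^1(E)^\vee$.

If $\chi>0$, then $h^0>0$ on $M_r$ and $M_{r+1}$. So some member of $M_r$ has $h^1>0$ if and only if $M_{r+1}\neq\emptyset$. If $\chi<0$, then $h^1>0$ everywhere, and some member of $M_r$ has a section. For $r>1$ we take an extension as above, and for $r=1$ we take $I_Y(H)$ with $Y$ on a curve in $|H|$. If $\chi=0$, some twist of $E$ by $\mathrm{Pic}^0(A)$ has $h^0=h^1>0$, because the Fourier--Mukai transform of $E$ is non-zero. We conclude by Theorem \ref{thm:criterion}.
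\end{proof}

For instance, $v=(5,H,1)$ with $H^2=16$ is the example of $(\dagger)$ given in \cite{rz}. When $\NS(A)=\ZZ H$, its tautological bundles do not form a connected component for any $n\geqslant2$.

\section{Universal Extensions}

In this section $E$ is a slope stable torsion free sheaf of rank $r$ and degree $d>0$, so that $j=0$. We write $k_+=\max(k,0)$.

\subsection{Quotients of the universal extension}

We apply Section \ref{sec:family} at a closed point representing $E$, and let $\hF$ be the complex $F_U$ for $U=\im\nu$. We identify an arbitrary $U$ with its image in $\ker\nu/\im\nu=H^0(E)\oplus H^1(E)$. The points of $X_k$ over $E$ thus become the subspaces of dimension $h^1(E)+k$.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item The complex $\hF$ is a sheaf, and is the universal extension
$$0\to H^1(E)\otimes\cO_K\to\hF\to E^{(n)}\to0.$$
It is obtained from the universal extension of $E$ by copies of $\cO_A$, by applying $(-)^{(n)}$ and pushing out along the trace $\cO_A^{(n)}\to\cO_K$. Moreover $\Hom(\sigma^*\hF,\cO_{P_\circ})=0$.
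\item We have $\ker\nu/\im\nu\cong H^0(\hF)$, and $F_U$ is the cone of the evaluation map $U\otimes\cO_K\to\hF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence of mixed complexes $0\to U\to W_{\im\nu}\to W_U\to0$ gives a triangle $U\otimes\cO_K\to\hF\to F_U$. For $U=H^1(E)$ this is the sequence in (1). The resulting map $H^0(E)\oplus H^1(E)\to H^0(\hF)$ induces the natural injection $H^0(E)\to H^0(E^{(n)})$ on the quotients by $H^1(E)$. This injection is bijective by Theorem \ref{thm:meachan}(1), which proves (2).

Next we show that $\Hom(\hF,\cO_K)=0$. Write $W=W_{\im\nu}$ and $\iota=\iota_{\im\nu}$. By \eqref{eq:F}, it suffices that
$$\Hom(\tW,\cO_K[i])\longrightarrow\Hom(\Theta(E),\cO_K[i])$$
is surjective for $i=-1$ and injective for $i=0$. We use Lemmas \ref{lem:mixed}(1) and \ref{lem:u}. A chain map $V\to\CC[-1]$ is a linear form on $V^1=W^1$ vanishing on $\im\psi$, so it extends to $W$. A morphism $W\to\CC$ is a form $\theta$ on $W^0$ with $\theta\phi=0$. If $\theta\iota^0=\kappa\psi$ on $V^0$, then $\theta=\kappa\psi$ on $W^0$ by \eqref{eq:open}. Both assertions follow.

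So the class of our extension embeds $H^1(E)^\vee$ in $\Ext^1(E^{(n)},\cO_K)$. The latter space has dimension $h^1(E)$, by Serre duality and Theorem \ref{thm:meachan}(1). Hence the extension is universal.

Finally, consider the maps
$$\Ext^1(E,\cO_A)\longrightarrow\Ext^1(E^{(n)},\cO_K)\xrightarrow{\ \sigma^*\ }\bigoplus\Ext^1_{P_\circ}(q_i^*E,\cO),$$
where the first is given by $(-)^{(n)}$ and the trace. The composition sends $e$ to $(q_i^*e)_i$. It is injective: a retraction onto $\cO$ defined over $P_\circ$ extends to $P$, and $q_i$ has a section. By dimension the first map is bijective, so the second is injective. Since also $\Hom_{P_\circ}(q_i^*E,\cO)=0$, the remaining claims follow.
\end{proof}

\subsection{Subsheaves of tautological sheaves}

We first record a fact about sheaves which are generically generated by sections.

\begin{lemma}\label{lem:sections}
Let $G$ be a torsion free sheaf on $K$. Let $U$ be a finite dimensional space of sections of $G$, defined outside a subset of codimension $2$, which generates $G$ generically. Then $\deg G\geqslant0$. If $\deg G=0$, then $U\otimes\cO\to G$ is an isomorphism on $K_\circ$ outside a subset of codimension $2$.
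\end{lemma}

\begin{proof}
Choose sections in $U$ which form a basis at the generic point. Their determinant vanishes on an effective divisor of class $c_1(G)$, and every prime divisor other than $\Delta$ has positive degree. So $\deg G\geqslant0$. In the case of equality, these sections trivialize $G$ on $K_\circ$ outside codimension $2$. Regular functions on such a set are constant, as we see by pulling back to $P$. Hence the chosen sections span $U$.
\end{proof}

The stability of $E^{(n)}$ only says that the left hand side of the next inequality is positive.

\begin{lemma}\label{lem:gap}
If $G\subset E^{(n)}$ has rank $\rho<Nr$ and degree $e>0$, then
$$d\rho-Nre\geqslant N.$$
\end{lemma}

\begin{proof}
Filter $\sigma^*G$ by its intersections with the partial sums of $\bigoplus q_i^*E$. The graded pieces extend to subsheaves $G_i\subset q_i^*E$ on $P$. Their ranks $\rho_i$ add up to $\rho$, and $\sum c_1(G_i)=\sum q_i^*B$ with $\deg B=e$. We renumber the factors so that $\rho_0\leqslant\dots\leqslant\rho_n$.

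Let $\lambda_0,\dots,\lambda_n$ be integers with sum zero. For a general $(b_i)\in P$, consider the map
$$\gamma\colon A\to P,\qquad x\mapsto(\lambda_ix+b_i)_i .$$
By Kleiman's transversality theorem, the preimage of a given subset of codimension $2$ is finite. So $\gamma^*G_i$ modulo torsion is a subsheaf of $(q_i\gamma)^*E$, of rank $\rho_i$ and first Chern class $\gamma^*c_1(G_i)$. The sheaf $(q_i\gamma)^*E$ is slope semistable of slope $\lambda_i^2d/r$. Indeed, it is trivial if $\lambda_i=0$, and otherwise we can apply \cite[Lemma 3.2.2]{HL}. It is slope stable if $\lambda_i=\pm1$. Adding up degrees, we get
\begin{equation}\label{eq:test}
re\sum\lambda_i^2\leqslant d\sum\lambda_i^2\rho_i .
\end{equation}
The inequality is strict if $\lambda_0=1$ and $0<\rho_0<r$.

Put $y=\rho-N\rho_0\geqslant0$ and $z=re-d\rho_0$, so that $d\rho-Nre=dy-Nz$.

\textsc{Case 1.} If $z\leqslant-1$, the assertion is clear.

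\textsc{Case 2.} If $z\geqslant1$, take $\lambda=(n,-1,\dots,-1)$. Then \eqref{eq:test} becomes $nNz\leqslant dy$. So $dy-Nz\geqslant(n-1)Nz\geqslant N$.

\textsc{Case 3.} If $z=0$, then $\rho_0>0$ because $e>0$, and $\rho_0<r$ because $\rho<Nr$. Hence $0<e<d$, and $d\geqslant2$. The strict inequality \eqref{eq:test} for $\lambda=(1,-1,0,\dots,0)$ gives $\rho_1>\rho_0$. So $y\geqslant n$, and $dy\geqslant2n\geqslant N$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $h=h^1(E)$, and let $G\subsetneq\hF$ be a saturated subsheaf of rank $\rho$ and degree $e>0$. Then $e<d$. If $n\geqslant d(h+k_+)$, then moreover
$$d(\rho-h-k)-e(Nr-k)>0.$$
\end{lemma}

\begin{proof}
The image $G'$ of $G$ in $E^{(n)}$ has degree at least $e$, since the kernel is a subsheaf of a trivial bundle. If $\rk G'<Nr$, then Lemma \ref{lem:gap} gives $e<d$ and $d\rho\geqslant Nre+N$. The displayed expression is then at least
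$$N-dh-(d-e)k\geqslant N-d(h+k_+).$$

If $\rk G'=Nr$, then $\hF/G$ is generically generated by $H^1(E)$, and has rank $c$ with $1\leqslant c\leqslant h$. If its degree were zero, Lemma \ref{lem:sections} would give a non-zero map $\sigma^*\hF\to\cO_{P_\circ}$, contrary to Lemma \ref{lem:ext}. So $d-e\geqslant1$. Now let $n\geqslant d(h+k_+)$, so that $Nr-k>0$. Since $\rho=Nr+h-c$, the expression in the statement equals
$$(d-e)(Nr-k)-dc\geqslant Nr-k-dh\geqslant N-d(h+k_+).$$
In both cases the lower bound is positive.
\end{proof}

\subsection{Stability of the quotients}

\begin{proposition}\label{prop:stable}
Let $h=h^1(E)$, and assume one of the following conditions:
\begin{enumerate}
\item[(a)] $n\geqslant d(h+k_+)$;
\item[(b)] $d=1$, $n\geqslant4$ and $k\leqslant(n-1)r$.
\end{enumerate}
Then for every subspace $U\subset H^0(\hF)$ of dimension $h+k$, the map $U\otimes\cO_K\to\hF$ is injective, and its cokernel $F_U$ is torsion free and $\mu_0$-stable.
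\end{proposition}

\begin{proof}
In both cases $Nr-k>0$. The saturation $G_U$ of the image has rank at most $h+k<\rk\hF$, so its degree is not positive by Lemma \ref{lem:sub}. By Lemma \ref{lem:sections}, the map $U\otimes\cO_K\to G_U$ is injective, and is an isomorphism at all points of codimension one in $K_\circ$.

We claim that $U$ also injects into the fiber of $\hF$ at a general point $Z\in\Delta$. Such a $Z$ consists of a subscheme $\zeta$ of length two supported at a point $x$, and of general points $x_2,\dots,x_n$, where $2x+\sum x_i=0$. The sheaf $\hF$ is locally free at $Z$.

\textsc{Case} (a). It suffices to show that the image $U'\subset H^0(E)$ of $U$ injects into $H^0(E|_Z)$. We have $\dim U'\leqslant n$. Choose a $\CC(A)$-linear form on the generic fiber of $E$ which is injective on $U'$. Enlarge the image of $U'$ to an $n$-dimensional space $L$ of rational functions. Let $A'\subset A$ be a dense open set on which the form and these functions are regular, and on which the functions have no common zero. We may assume that $Z\subset A'$.

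Up to scalars, exactly one non-zero $s\in L$ vanishes at $x_2,\dots,x_n$. It is a general element of $L$, since a general hyperplane section of the image of $A'$ in $\PP^{n-1}$ spans the hyperplane. By Bertini's theorem, the zero scheme of $s$ in $A'$ is smooth. So it does not contain a general $\zeta$ supported at $x$, as required.

\textsc{Case} (b). Fix a general $\zeta$, and choose $b\in A$ with $(n-1)b=-2x$. The rule $Z'\mapsto\zeta\sqcup(Z'+b)$ defines a map $g$ from $K_{n-2}(A)$ to $\Delta$, outside a subset of codimension $2$. By the description of $\hF$ through the trace, there is an exact sequence
$$0\to\hF'\to g^*\hF\to H^0(E|_\zeta)\otimes\cO\to0,$$
where $\hF'$ is the universal extension on $K_{n-2}(A)$ attached to a translate of $E$.

Let $U_0$ be the kernel of the constant map $U\to H^0(E|_\zeta)$. It embeds in the space of sections of $\hF'$, because a non-zero element either lies in $H^1(E)$ or has non-zero image in $H^0(E)$. Also $\dim U_0\leqslant h+(n-1)r=\rk\hF'$. If $U_0\otimes\cO\to\hF'$ were not injective, the saturation of its image would be a proper subsheaf, of positive degree by Lemma \ref{lem:sections}. This contradicts Lemma \ref{lem:sub} on $K_{n-2}(A)$, since $d=1$ and $n-2\geqslant2$. Hence $U\otimes\cO\to g^*\hF$ is injective, and the claim follows.

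By the claim, $U\otimes\cO_K\to G_U$ is an isomorphism in codimension one. It is then an isomorphism, as its source is reflexive and its target is torsion free. So $F_U$ is torsion free, of rank $Nr-k$ and degree $d$. A non-zero proper saturated subsheaf of $F_U$ has the form $G/(U\otimes\cO_K)$, with $G\subsetneq\hF$ saturated. Its slope is less than $d/(Nr-k)$. This is clear if $\deg G\leqslant0$, and follows from Lemma \ref{lem:sub} otherwise.
\end{proof}

\begin{example}\label{ex:sharp}
For $k=0$, the bound in (a) is optimal for all $d\geqslant2$ and $h\geqslant1$. Let $\NS(A)=\ZZ H$ with $H^2\geqslant2h$, and let $C\in|H|$. By adding smooth points of $C$ one at a time, we find a finite set $Y\subset C$ with $h^1(\cO_C(dH-Y))=h$. The sheaf $E=I_Y(dH)$ contains $E'=\cO_A((d-1)H)$, with quotient $\cO_C(dH-Y)$. So $h^1(E)=h\leqslant h^0(E')$.

Since $\Ext^1(E'^{(n)},\cO_K)=0$, the subsheaf $E'^{(n)}\subset E^{(n)}$ lifts to $\hF$. Take $U\subset H^0(E'^{(n)})$ of dimension $h$. If $F_U$ is a slope stable sheaf, then it contains $E'^{(n)}/(U\otimes\cO_K)$, which has rank $N-h$ and degree $d-1$. This forces $(d-1)N<d(N-h)$, that is, $n\geqslant dh$. Here slope stability is meant with respect to $\mu_0$, as in the proposition.
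\end{example}

\subsection{A component of the moduli space}

\begin{theorem}\label{thm:global}
Assume that $d>0$ and that all sheaves in $M$ are slope stable. Let $h$ be the maximum of $h^1$ on $M$, and let $k\in\ZZ$ satisfy condition (a) or (b) of Proposition \ref{prop:stable}. For sufficiently small $t>0$, the sheaves
$$F_U=\hF/(U\otimes\cO_K),\qquad[E]\in M,\quad U\in\Gr\big(h^1(E)+k,H^0(\hF)\big),$$
are $\mu_D$-stable and pairwise non-isomorphic. They are the closed points of an open and closed subscheme $\cC_k\subset\cM_k$. The rule $F_U\mapsto E$ is a proper morphism $\pi\colon\cC_k\to M$, and its base change to any chart is the scheme $X_k$ of \eqref{eq:X}.

In particular, if $n\geqslant dh$, or if $d=1$ and $n\geqslant4$, then $\cC_0$ is the connected component of $\cM_0$ containing $f(M)$, and $\pi f=\id$.
\end{theorem}

\begin{proof}
Cover $M$ by finitely many charts. By Lemma \ref{lem:ext}(2) and Proposition \ref{prop:stable}, the complexes parametrized by the schemes $X_k$ are the sheaves in the statement, and they are $\mu_0$-stable. They form a bounded family, so they are $\mu_D$-stable by Lemma \ref{lem:perturb}. Thus $X_k^s=X_k$.

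By Proposition \ref{prop:chart}, the union $\cC_k$ of the images of the $X_k$ is open in $\cN_k$. The set of sheaves lying over $[E]$ does not depend on the chart, since it is described in terms of the universal extension. So each open immersion $X_k\to S\times_M\cC_k$ is surjective, and hence an isomorphism. By descent, $\pi\colon\cC_k\to M$ is proper. Therefore $\cC_k$ is proper, and so closed in $\cM_k$.

The space $M$ is connected by \cite[Theorem 4.1]{kls}, because it parametrizes only stable sheaves. For $k=0$ the fibers of $\pi$ are non-empty Grassmannians. Hence $\cC_0$ is connected.
\end{proof}

\begin{example}
Let $A\to C$ be a surjection onto an elliptic curve, with connected fibers of class $B$. Let $v=(1,mB,0)$ with $m>0$, so that $M\cong\widehat{A}$. The line bundles pulled back from $C$ have $h^0=h^1=m$, and the other members of $M$ have no cohomology. For $n\geqslant m^2\deg B$, the scheme $\cC_0$ therefore has two irreducible components. One is $\widehat{A}$. The other is a family of Grassmannians $\Gr(m,2m)$ over an elliptic curve, and has dimension $m^2+1$.
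\end{example}

\begin{example}
Suppose that $h=0$, and write $\chi=\chi(E)$. If $0\leqslant k\leqslant\chi$ and $n\geqslant dk$, then $\cC_k$ is a smooth connected component, fibered in Grassmannians $\Gr(k,\chi)$ over $M$. Take $\NS(A)=\ZZ H$, $E=\cO_A(H)$ and $k=1$. For every $n\geqslant2$ we obtain a $\PP^{\chi-1}$-bundle over $\widehat{A}$, where $\chi=H^2/2$. As $A$ varies, this gives smooth uniruled components of every dimension at least $3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{beau}
Arnaud Beauville.
\newblock Vari\'et\'es K\"ahleriennes dont la premi\`ere classe de Chern est nulle.
\newblock {\em J. Differential Geom.}, 18(4):755--782, 1983.

\bibitem{cny}
Izzet Coskun, Howard Nuer, and K\=ota Yoshioka.
\newblock Weak Brill--Noether on abelian surfaces.
\newblock {\em Selecta Math.}, 31:48, 2025.

\bibitem{HL}
Daniel Huybrechts and Manfred Lehn.
\newblock {\em The geometry of moduli spaces of sheaves}.
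\newblock Cambridge University Press, second edition, 2010.

\bibitem{kls}
Dmitry Kaledin, Manfred Lehn, and Christoph Sorger.
\newblock Singular symplectic moduli spaces.
\newblock {\em Invent. Math.}, 164(3):591--614, 2006.

\bibitem{kassel}
Christian Kassel.
\newblock Cyclic homology, comodules, and mixed complexes.
\newblock {\em J. Algebra}, 107(1):195--216, 1987.

\bibitem{krz1}
Andreas Krug, Fabian Reede, and Ziyu Zhang.
\newblock A smooth but non-symplectic moduli of sheaves on a hyperk\"ahler variety.
\newblock arXiv:2409.08991, 2024.

\bibitem{krz2}
Andreas Krug, Fabian Reede, and Ziyu Zhang.
\newblock Moduli spaces of generalised tautological bundles on Hilbert schemes.
\newblock arXiv:2510.11298, 2025.

\bibitem{kr}
Andreas Krug and J{\o}rgen Vold Rennemo.
\newblock Some ways to reconstruct a sheaf from its tautological image on a Hilbert scheme of points.
\newblock {\em Math. Nachr.}, 295(1):158--174, 2022.

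\bibitem{markman}
Eyal Markman.
\newblock Brill--Noether duality for moduli spaces of sheaves on K3 surfaces.
\newblock {\em J. Algebraic Geom.}, 10(4):623--694, 2001.

\bibitem{meac}
Ciaran Meachan.
\newblock Derived autoequivalences of generalised Kummer varieties.
\newblock {\em Math. Res. Lett.}, 22(4):1193--1221, 2015.

\bibitem{rz1}
Fabian Reede and Ziyu Zhang.
\newblock Examples of smooth components of moduli spaces of stable sheaves.
\newblock {\em Manuscripta Math.}, 165(3-4):605--621, 2021.

\bibitem{rz}
Fabian Reede and Ziyu Zhang.
\newblock Stable vector bundles on generalized Kummer varieties.
\newblock {\em Forum Math.}, 34, 2022. Numbering as in arXiv:2108.05339.

\bibitem{stapleton}
David Stapleton.
\newblock Geometry and stability of tautological bundles on Hilbert schemes of points.
\newblock {\em Algebra \& Number Theory}, 10(6):1173--1190, 2016.

\bibitem{wandel}
Malte Wandel.
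\newblock Tautological sheaves: stability, moduli spaces and restrictions to generalised Kummer varieties.
\newblock {\em Osaka J. Math.}, 53(4):889--910, 2016. Numbering as in arXiv:1308.4304.

\bibitem{yosh1}
K\=ota Yoshioka.
\newblock Some examples of Mukai's reflections on K3 surfaces.
\newblock {\em J. Reine Angew. Math.}, 515:97--123, 1999.

\bibitem{yosh}
K\=ota Yoshioka.
\newblock Moduli spaces of stable sheaves on abelian surfaces.
\newblock {\em Math. Ann.}, 321(4):817--884, 2001.

\end{thebibliography}
\end{document}
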